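\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}

\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\col}[2]{{}^{#1}\!#2}

\begin{document}

\title[A Short Proof of Ryser's Theorem for Multi-Latin Rectangles]{A Short Proof of Ryser's Theorem for Simple Multi-Latin Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bahmanian's extension theorem for $(\brho,\lambda)$-Latin rectangles, in both its general and its simple form. In these arrays every cell holds $\lambda$ symbols, no symbol appears more than $\lambda$ times in a row or column, and the total number of copies of each symbol in the completed square is fixed in advance. The array is \emph{simple} if every cell is a set.

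The original proof combines Ore's factor theorem with an induction that detaches one row or column at a time by means of Nash-Williams' lemma on laminar families. We fill all the empty cells at once, allowing the new rows and columns to be faulty, and show that a filling which minimizes a sum of squares has no faults. The only tool is an augmenting path lemma, which we prove in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,k,\lambda\geq 1$ and $r,s\geq 0$, and an integer vector $\brho=(\rho_1,\dots,\rho_k)$, with
\[
\max\{r,s\}\leq n\leq k,\qquad 1\leq \rho_\ell\leq \lambda n,\qquad \sum\nolimits_{\ell\in[k]}\rho_\ell=\lambda n^2 .
\]
Here $[k]=\{1,\dots,k\}$ is the set of \emph{symbols}. We put $p=n-r$ and $q=n-s$.

A \emph{$\lambda$-matrix} $M$ is an array with a multiset of $\lambda$ symbols in each cell. It is \emph{simple} if no cell holds a symbol twice. We write $M(\ell)$, $M^i(\ell)$ and $\col{j}{M}(\ell)$ for the number of copies of $\ell$ in the whole of $M$, in row $i$, and in column $j$. An $r\times s$ $\lambda$-matrix $M$ is a \emph{$(\brho,\lambda)$-Latin rectangle} if
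\[
M(\ell)\leq \rho_\ell,\qquad M^i(\ell)\leq\lambda,\qquad \col{j}{M}(\ell)\leq \lambda
\]
for all $i,j,\ell$. When $r=s=n$, counting forces $M(\ell)=\rho_\ell$, and $M$ is a \emph{$(\brho,\lambda)$-Latin square}. If $k=n$, then $\brho=(\lambda n,\dots,\lambda n)$, and we speak of \emph{$\lambda$-Latin} rectangles and squares. An array \emph{extends} $M$ if it has $M$ as its top left corner.

For ordinary Latin rectangles, the extension problem was solved by Hall \cite{Hall} when $s=n$ and by Ryser \cite{Ryser} in general. Goldwasser, Hilton, Hoffman and \"Ozkan \cite{GHHO} and Bahmanian \cite{Bah22} found the corresponding results for $\lambda=1$ and arbitrary $\brho$. Cavenagh, H\"am\"al\"ainen, Lefevre and Stones \cite{CHLS} raised the problem for simple $\lambda$-Latin rectangles. Cavenagh, Lo Faro and Tripodi \cite{CLT} treated the case $s=n$, and pointed out that such rectangles fall under earlier embedding theorems of Andersen and Hilton \cite{AH}. For arbitrary $\brho$ and $\lambda$, Bahmanian \cite{Bah25} proved the next two theorems. The admissibility conditions are given in Section~\ref{sec:nec}.

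\begin{theorem}\label{thm:general}
Let $M$ be an $r\times s$ $(\brho,\lambda)$-Latin rectangle. Some $n\times n$ $(\brho,\lambda)$-Latin square extends $M$ if and only if $M$ is admissible.
\end{theorem}

\begin{theorem}\label{thm:simple}
Let $M$ be a simple $r\times s$ $(\brho,\lambda)$-Latin rectangle. Some simple $n\times n$ $(\brho,\lambda)$-Latin square extends $M$ if and only if $M$ is simply admissible.
\end{theorem}

The proof in \cite{Bah25} uses Ore's theorem \cite{Ore} to build an outline square, in the sense of Hilton \cite{Hilton}, in which the new rows are merged into one row and the new columns into one column. It then separates them by induction, applying Nash-Williams' lemma on two laminar families \cite{NW} at every stage. The same scheme is used for equitable rectangles in \cite{BJ}. In a separate note \cite{BahJCD}, Bahmanian derives conditions for the extension problem of Theorem~\ref{thm:general} from a criterion for degree-constrained subgraphs, proved by alternating paths.

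Our aim is a simpler proof of both theorems. We deal the missing symbols into the empty cells like cards. This gives an $n\times n$ array with the right cell sizes and symbol totals, which is already simple when simplicity is required. Its only possible fault is that a new row or column has too many copies of a symbol. The lemma that chooses the symbols to be dealt also removes these faults. No merged rows, detachments, laminar families or rounding are needed, and no outside result is used.

The individual devices are classical. Lemma~\ref{lem:ex} below is the usual augmenting path step of matching theory, and Step~I of our proof amounts to Ore's theorem. The dealing is a form of McNaughton's wrap-around rule \cite{McN}. Improving an edge-coloring two colors at a time goes back to K\"onig \cite{Konig}, Folkman and Fulkerson \cite{FF}, and de Werra \cite{dW}. Steps~II and~III do the job done by de Werra's balanced colorings in the work of Andersen and Hilton \cite{AH}. Our contribution is the arrangement that reduces both theorems to the one lemma.

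We regard a multiset of symbols as a function $S\colon[k]\to\{0,1,2,\dots\}$. For $K\subseteq[k]$, let $S(K)=\sum_{\ell\in K}S(\ell)$ and $\bar K=[k]\setminus K$, and let $|S|=S([k])$. Sums, differences and inclusion of multisets are pointwise, and $S\cap T$ and $S\cup T$ are the pointwise minimum and maximum. We write $x^+=\max\{0,x\}$.

Here is our tool. Given multisets $U_1,\dots,U_m$, called \emph{pools}, and integers $d_1,\dots,d_m\geq0$, a \emph{selection} is a choice of multisets $S_i\subseteq U_i$ with $|S_i|=d_i$ for $i\in[m]$. Its \emph{sum} is $S_1+\dots+S_m$. For a multiset $F$, consider the condition
\begin{equation}\label{eq:H}
F(K)\geq\sum\nolimits_{i\in[m]}\big(d_i-U_i(\bar K)\big)^+\qquad\text{for all }K\subseteq[k].
\end{equation}

\begin{lemma}\label{lem:ex}
Let $S$ be the sum of a selection.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The multiset $F=S$ satisfies \eqref{eq:H}.
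\item If $F$ satisfies \eqref{eq:H} and $S(\ell)>F(\ell)$, then there is a symbol $h$ with $S(h)<F(h)$ such that $S-\{\ell\}+\{h\}$ is also the sum of a selection.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be the selection. Part (a) holds because $S_i(K)\geq0$ and $S_i(K)=d_i-S_i(\bar K)\geq d_i-U_i(\bar K)$.

For (b), form a digraph on $[k]$ with an arc $x\to y$ labeled $i$ whenever $S_i(x)>0$ and $S_i(y)<U_i(y)$. Let $K$ be the set of symbols reachable from $\ell$, including $\ell$. No arc leaves $K$, so for each $i$ either $S_i(K)=0$ or $S_i(\bar K)=U_i(\bar K)$. In both cases $S_i(K)\leq(d_i-U_i(\bar K))^+$, and therefore $S(K)\leq F(K)$. Since $S(\ell)>F(\ell)$, some $h\in K$ has $S(h)<F(h)$.

Take a directed path from $\ell$ to $h$ with no repeated vertex. For each of its arcs $x\to y$, with label $i$ say, replace one copy of $x$ in $S_i$ by $y$. Each symbol is removed at most once and inserted at most once, so the result is a selection. Its sum is $S-\{\ell\}+\{h\}$.
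\end{proof}

Section~\ref{sec:nec} defines admissibility and shows that it is necessary, and Section~\ref{sec:suf} shows that it is sufficient. Section~\ref{sec:cor} recovers two consequences for simple $\lambda$-Latin squares, and Section~\ref{sec:end} records what else the argument gives.

\section{Admissibility and Its Necessity}\label{sec:nec}

We treat Theorem~\ref{thm:general} (the \emph{general case}) and Theorem~\ref{thm:simple} (the \emph{simple case}) together. For each row $i\in[r]$ and each column $j\in[s]$ of $M$, define pools $U_i$ and $V_j$ by
\begin{align*}
U_i(\ell)&=\lambda-M^i(\ell), & V_j(\ell)&=\lambda-\col{j}{M}(\ell) &&\text{in the general case},\\
U_i(\ell)&=\min\{q,\lambda-M^i(\ell)\}, & V_j(\ell)&=\min\{p,\lambda-\col{j}{M}(\ell)\} &&\text{in the simple case}.
\end{align*}
Consider the following conditions on multisets $\alpha,\beta,\gamma$, required for all $\ell\in[k]$, $i\in[r]$, $j\in[s]$ and $K\subseteq[k]$.
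\begin{enumerate}[label=\textup{(A\arabic*)},itemsep=4pt]
\item $\alpha(\ell)+\beta(\ell)+\gamma(\ell)=\rho_\ell-M(\ell)$, \ $|\alpha|=\lambda rq$, \ and \ $|\beta|=\lambda ps$.
\item $\beta(\ell)+\gamma(\ell)\leq\lambda p$ \ and \ $\alpha(\ell)+\gamma(\ell)\leq\lambda q$.
\item $\alpha\subseteq U_1+\dots+U_r$, \ $\beta\subseteq V_1+\dots+V_s$, \ $|U_i|\geq\lambda q$, \ and \ $|V_j|\geq\lambda p$.
\item $\alpha(K)\geq\sum_{i\in[r]}\big(\lambda q-U_i(\bar K)\big)^+$ \ and \ $\beta(K)\geq\sum_{j\in[s]}\big(\lambda p-V_j(\bar K)\big)^+$.
\item $\lambda\leq k$ \ and \ $\gamma(\ell)\leq pq$.
\end{enumerate}
We call $M$ \emph{admissible} if some $\alpha,\beta,\gamma$ satisfy (A1)--(A4) with the pools of the general case. A simple $M$ is \emph{simply admissible} if some $\alpha,\beta,\gamma$ satisfy (A1)--(A5) with the pools of the simple case.

These are the definitions of \cite[Section 2]{Bah25} after a change of variables. The unknowns there are the integers
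\[
a_\ell=\alpha(\ell)-\big(\rho_\ell-M(\ell)-\lambda p\big)^+,\qquad
b_\ell=\beta(\ell)-\big(\rho_\ell-M(\ell)-\lambda q\big)^+,
\]
and $\gamma$ is determined by the first equation in (A1). The conditions correspond as follows.
\begin{itemize}
\item The requirement $a_\ell,b_\ell\geq0$ says that $\alpha(\ell),\beta(\ell)\geq0$ and that (A2) holds.
\item The equations for $\sum a_\ell$ and $\sum b_\ell$ are the last two equations in (A1).
\item The upper bound on $a_\ell+b_\ell$ says that $\gamma(\ell)\geq0$. The lower bound, imposed in the simple case, says that $\gamma(\ell)\leq pq$.
\item The separate upper bounds on $a_\ell$ and $b_\ell$, with the conditions on single rows and columns, are (A3). In the general case the latter are automatic, since $|U_i|=\lambda(k-s)$ and $|V_j|=\lambda(k-r)$.
\item The conditions on sets of symbols are (A4), with $K$ and $\bar K$ interchanged.
\end{itemize}

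To prove necessity, suppose that the $(\brho,\lambda)$-Latin square
\begin{equation}\label{eq:blocks}
N=\left[\begin{array}{c|c} M & A\\ \hline B & C\end{array}\right]
\end{equation}
extends $M$, and that $N$ is simple in the simple case. Let $\alpha,\beta,\gamma$ be the multisets of all entries of $A,B,C$. Counting entries gives (A1), and counting the copies of $\ell$ in the last $p$ rows and in the last $q$ columns gives (A2). Row $i$ of $A$ has $\lambda q$ entries. At most $\lambda-M^i(\ell)$ of them equal $\ell$, and in the simple case at most $q$ do. So the rows of $A$ form a selection from $U_1,\dots,U_r$ with sum $\alpha$. Likewise the columns of $B$ form a selection from $V_1,\dots,V_s$ with sum $\beta$. This gives (A3), and Lemma~\ref{lem:ex}(a) gives (A4). In the simple case (A5) holds, because a cell has $\lambda$ distinct symbols and $C$ has $pq$ cells. \qed

\section{Proof of Sufficiency}\label{sec:suf}

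Let $\alpha,\beta,\gamma$ witness that $M$ is admissible, or simply admissible in the simple case. An $n\times n$ $\lambda$-matrix $N$ is a \emph{rough extension} of $M$ if it has the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)},itemsep=2pt]
\item $N$ extends $M$, $N(\ell)=\rho_\ell$ for all $\ell$, and $N$ is simple in the simple case.
\item No symbol occurs more than $\lambda$ times in any one of the first $r$ rows or the first $s$ columns.
\item No symbol occurs more than $\lambda p$ times in the last $p$ rows together, or more than $\lambda q$ times in the last $q$ columns together.
\end{enumerate}
Steps I and II produce a rough extension. Step III shows that the best rough extension is a $(\brho,\lambda)$-Latin square.

\subsection*{Step I}
Take the pools $U_1,\dots,U_r$ with $d_i=\lambda q$. Selections exist by (A3). Choose one, $S_1,\dots,S_r$, whose sum $S$ minimizes $\sum_\ell|S(\ell)-\alpha(\ell)|$. By (A4), $F=\alpha$ satisfies \eqref{eq:H}, so if $S(\ell)>\alpha(\ell)$ for some $\ell$, then Lemma~\ref{lem:ex}(b) lowers this quantity by $2$. Hence $S\subseteq\alpha$, and $S=\alpha$ because both have size $\lambda rq$. In the same way we find $T_j\subseteq V_j$ with $|T_j|=\lambda p$ and $T_1+\dots+T_s=\beta$.

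\subsection*{Step II}
To \emph{deal} a multiset of size $\lambda t$ to $t$ cells, list its elements in nondecreasing order and hand them to the cells in rotation. Each cell receives $\lambda$ symbols. Equal symbols are consecutive in the list, so a symbol with at most $t$ copies never reaches a cell twice. (If $t=0$, there is nothing to deal.)

By (A1), $|\gamma|=\lambda(n^2-rs-rq-ps)=\lambda pq$. With the blocks named as in \eqref{eq:blocks}, deal $S_i$ to the $q$ cells in row $i$ of $A$, deal $T_j$ to the $p$ cells in column $j$ of $B$, and deal $\gamma$ to the $pq$ cells of $C$. In the simple case $S_i(\ell)\leq q$, $T_j(\ell)\leq p$ and $\gamma(\ell)\leq pq$, so the resulting array is simple. It satisfies (R1) by (A1), it satisfies (R2) because $S_i\subseteq U_i$ and $T_j\subseteq V_j$, and it satisfies (R3) by (A2).

\subsection*{Step III}
Among all rough extensions, choose $N$ to minimize
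\[
\Phi(N)=\sum_{i,\ell}N^i(\ell)^2+\sum_{j,\ell}\col{j}{N}(\ell)^2 .
\]
Suppose that a symbol $\ell$ occurs more than $\lambda$ times in some row or column. By symmetry we may assume that this happens in a column $j$. Then $j>s$ by (R2), and by (R3) there is a column $j'>s$ in which $\ell$ occurs fewer than $\lambda$ times. For $i\in[n]$, let $X_i$ and $Y_i$ be the multisets in cells $(i,j)$ and $(i,j')$. Their sums $X=\sum_iX_i$ and $Y=\sum_iY_i$ satisfy $X(\ell)\geq Y(\ell)+2$.

We keep in place whatever the two cells of a row have in common, and pool the rest. That is, put
\[
W_i=X_i\cap Y_i,\qquad D_i=(X_i-W_i)+(Y_i-W_i),\qquad d_i=\lambda-|W_i|,\qquad W=\sum\nolimits_iW_i .
\]
The multisets $X_i-W_i$ form a selection from the pools $D_i$, and so do the multisets $Y_i-W_i$. By Lemma~\ref{lem:ex}(a), $F=Y-W$ satisfies \eqref{eq:H}. So Lemma~\ref{lem:ex}(b), applied to $S=X-W$, gives a symbol $h$ with $X(h)<Y(h)$ and a selection $Z_1,\dots,Z_n$ with sum $X-W-\{\ell\}+\{h\}$.

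For each $i$, refill cell $(i,j)$ with $W_i+Z_i$ and cell $(i,j')$ with $W_i+(D_i-Z_i)$. Both multisets have size $\lambda$. Both lie in $W_i+D_i=X_i\cup Y_i$, which is a set in the simple case. Their sum is $X_i+Y_i$, so symbols have moved only within rows, and only between two of the last $q$ columns. The new array is therefore a rough extension, and its row counts are those of $N$. Column $j$ has traded one $\ell$ for one $h$ with column $j'$, so $\Phi$ has decreased by
\[
2\big(X(\ell)-Y(\ell)-1\big)+2\big(Y(h)-X(h)-1\big)\geq2 .
\]
This contradicts the choice of $N$. Hence $N$ is a $(\brho,\lambda)$-Latin square that extends $M$, and it is simple in the simple case. Theorems~\ref{thm:general} and~\ref{thm:simple} follow. \qed

\section{The Theorems of Ryser and Evans for Simple Multi-Latin Squares}\label{sec:cor}

When $k=n$ there is nothing to choose in Step~I. The next result, from \cite{Bah25}, can then be read off from Steps~II and~III without simplifying the admissibility conditions.

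\begin{corollary}\label{cor:ryser}
Let $M$ be a simple $r\times s$ $\lambda$-Latin rectangle on $[n]$. Some simple $n\times n$ $\lambda$-Latin square extends $M$ if and only if $\lambda\leq n$ and, for all $i\in[r]$, $j\in[s]$ and $\ell\in[n]$,
\[
\lambda-M^i(\ell)\leq q,\qquad \lambda-\col{j}{M}(\ell)\leq p,\qquad 0\leq M(\ell)-\lambda(r+s-n)\leq pq .
\]
\end{corollary}

\begin{proof}
In a $\lambda$-Latin square every symbol occurs exactly $\lambda$ times in each row and column. So an extension \eqref{eq:blocks} must have
\[
A^i(\ell)=\lambda-M^i(\ell),\qquad \col{j}{B}(\ell)=\lambda-\col{j}{M}(\ell),\qquad C(\ell)=M(\ell)-\lambda(r+s-n),
\]
and if it is simple, the stated conditions follow. Conversely, under those conditions these formulas define multisets of sizes $\lambda q$, $\lambda p$ and $\lambda pq$. Dealing them gives a simple array in which each symbol occurs $\lambda n$ times in all, and exactly $\lambda$ times in each of the first $r$ rows and first $s$ columns. This is a rough extension, so Step~III applies.
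\end{proof}

A \emph{simple partial $\lambda$-Latin square} of order $r$ is an $r\times r$ array of subsets of $[r]$, each of size at most $\lambda$, with no symbol more than $\lambda$ times in a row or column. It \emph{embeds} in a square $N$ if each of its cells is contained in the corresponding cell of $N$. The following analogue of Evans' theorem \cite{Evans} answers a conjecture of \cite{CHLS}; see \cite{CLT,Bah25}. The deduction is the one in \cite{Bah25}.

\begin{corollary}
If $n\geq r+\max\{r,\lambda\}$, then every simple partial $\lambda$-Latin square of order $r$ embeds in a simple $\lambda$-Latin square of order $n$.
\end{corollary}

\begin{proof}
Identify the $p=n-r$ new symbols with the residues modulo $p$. Fill cell $(i,j)$ up to size $\lambda$ using some of the residues $i+j+1,\dots,i+j+\lambda$. Since $p\geq\max\{r,\lambda\}$, this gives a simple $r\times r$ $\lambda$-Latin rectangle $M$ on $[n]$. We have $\lambda\leq p=q$, and $0\leq M(\ell)\leq\lambda r$ gives $0\leq M(\ell)-\lambda(2r-n)\leq\lambda p\leq p^2$. Now apply Corollary~\ref{cor:ryser}.
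\end{proof}

\section{Final Remarks and an Open Problem}\label{sec:end}

Step~III used the choice of $j$, $j'$ and $\ell$ only through $j,j'>s$ and $X(\ell)\geq Y(\ell)+2$. So in the square we obtain, the numbers of copies of a symbol in any two new columns differ by at most one, and the same holds for new rows.

Condition (A3) and the inequality $\lambda\leq k$ can be dropped from the definitions. Of these, the proof of sufficiency used only $|U_i|\geq\lambda q$ and $|V_j|\geq\lambda p$, which are the case $K=\varnothing$ of (A4).

The proof also characterizes the extensions in which no cell holds a symbol more than $c$ times, provided that $M$ has this property. One replaces $q$ and $p$ by $cq$ and $cp$ in the pools of the simple case, and (A5) by $\gamma(\ell)\leq cpq$. Dealing a symbol with at most $ct$ copies to $t$ cells puts at most $c$ in each, and the cells produced in Step~III lie in $X_i\cup Y_i$.

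Our argument leaves the cells of $M$ untouched, and it does not settle the following problem from \cite{Bah25}.

\begin{question}
Let $\mu>\lambda$. Which (simple) $\lambda$-Latin rectangles embed in a (simple) $\mu$-Latin square of order $n$, with or without prescribed symbol totals?
\end{question}

\end{document}
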